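# Myopic Monitoring of Many Targets Is Optimal in a Changing Environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal divides a fixed monitoring capacity among $N$ statistically identical targets. Each target's risk follows a hidden two-state Markov chain, and she learns about a target only by monitoring it. We prove that always monitoring the targets most likely to be at high risk maximizes the expected number of detections by every date. This holds for every $N$, all transition and detection rates, and all interior priors. The Whittle index policy proposed for this restless bandit by Che, Kim and Mierendorff is therefore exactly optimal when the targets are identical. Their single-target conclusion is reversed: myopic use of data captures its entire value, and deliberate exploration adds nothing.

## 1 Introduction

An agency that sends inspectors where its records predict violations learns only about the places it visits. If conditions elsewhere deteriorate, its records will not say so. This is a standard objection to predictive enforcement, and the standard remedy is to divert some resources to exploration.

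Che, Kim and Mierendorff (2024), henceforth CKM, formalize the objection for a single target with changing risk and a constant monitoring cost. There, a principal who uses her data myopically does no better in the long run than one who ignores them. An agency's usual problem, however, is to choose *which* of many targets to monitor. For that problem CKM propose a Whittle index policy, note that it need not be optimal, and leave the dynamic program unsolved.

This paper solves the many-target problem when the targets share the same parameters and differ only in their beliefs. There are three conclusions.

First, the myopic policy is exactly optimal (Theorem 1). It maximizes expected cumulative detections at all dates simultaneously, so it is optimal for every discount rate and for the long-run average.

Second, data are valuable even when used myopically (Proposition 1). When infractions are frequent and the high-risk state is rare, the myopic policy detects nearly $N$ times as many infractions as any policy that ignores data.

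Third, the deterrent effect of exploration that CKM find for one target does not carry over to a fixed capacity. Every symmetric equilibrium with a myopic principal remains an equilibrium with a forward-looking one (Corollary 2).

### Related Literature

Each target is an exponential bandit arm (Keller, Rady and Cripps, 2005) with a changing state. With fixed states, the index theorem of Gittins (1979) applies, and myopic play is optimal for identical two-type arms (Banks and Sundaram, 1992). With changing states the problem is a restless bandit (Whittle, 1988). Such problems are intractable in general (Papadimitriou and Tsitsiklis, 1999), and the usual optimality results for Whittle's policy are asymptotic in $N$ (Weber and Weiss, 1990). Liu, Weber and Zhang (2024) and Niño-Mora (2026) study the index under imperfect observation.

The closest results concern discrete-time channel sensing. Ahmad, Liu, Javidi, Zhao and Krishnamachari (2009) prove myopic optimality for identical, positively correlated arms when one observation reveals the state. Zhao and Krishnamachari (2008) and Liu, Zhao and Krishnamachari (2010) allow the rewarding state to be missed with probability $\epsilon$. They prove optimality for two arms and small $\epsilon$, and conjecture it for more arms. Wang, Chen, Liu and Al Agha (2012) treat any number of arms when
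$$\epsilon<\frac{p_{01}(1-p_{11})}{p_{11}(1-p_{01})},$$
where $p_{01}$ and $p_{11}$ are transition probabilities. This condition sends an arm to the bottom of the ranking after one failure, so the policy is a round robin. It excludes gradual learning: with period length $\Delta\to0$ in our model, the left side tends to one and the right side is of order $\Delta^2$. Theorem 1 proves the continuous-time counterpart of the conjecture with no restriction on the rates.

Two ideas in the proof have precedents. Ahmad et al. (2009) and Ahmad and Liu (2009) evaluate the myopic rule from a mistaken ranking and show that a wasted period costs at most one unit of reward. Decomposing play into excursions above a level is familiar from rested bandits (Kaspi and Mandelbaum, 1998).

The paper also relates to work on feedback loops in predictive policing (Ensign et al., 2018) and on greedy algorithms with low regret (Bastani, Bayati and Khosravi, 2021).

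## 2 The Model

### 2.1 Targets and Hidden States

Time is continuous. Target $i\in\{1,\dots,N\}$ has a hidden state in $\{H,L\}$. It moves from $L$ to $H$ at rate $\rho_L>0$ and from $H$ to $L$ at rate $\rho_H>0$. The chains are independent, with priors $p_i(0)\in(0,1)$. The stationary probability of $H$ is $\pi_0=\rho_L/(\rho_L+\rho_H)$.

Opportunities to offend arrive at rate $\lambda>0$ in state $H$ and never in state $L$. Each is taken with probability $x\in(0,1]$, which is exogenous until Section 4.

### 2.2 Monitoring and Payoffs

The principal chooses intensities $y_i(t)\ge0$ with $\sum_i y_i(t)\le1$. They are predictable with respect to past detections and any private randomization. An infraction at target $i$ is detected and stopped with probability $y_i(t)$. Let $D_t$ be the number of detections by date $t$.

Each undetected infraction costs one unit. Total infractions do not depend on the policy, so minimizing the discounted loss is the same as maximizing $\mathbb E\int_0^\infty e^{-rt}\,dD_t$. This is the multi-arm model in Section 5.2 of CKM, with common parameters.

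### 2.3 Beliefs

The states remain independent under the posterior. The belief $p_i$ that target $i$ is in state $H$ jumps to one at a detection there. Otherwise
$$\dot p_i=\rho_L(1-p_i)-\rho_Hp_i-\lambda x\,y_i\,p_i(1-p_i).$$

### 2.4 Monitoring Regimes

A **static policy (SP)** ignores the detection record. The **myopic policy (MP)** divides all capacity equally among the targets with the highest belief. An **optimal policy (OP)** maximizes the principal's objective.

Under MP, call the set of monitored targets the *pool*. Without detections, its members stay tied and absorb lower targets as their beliefs meet. After a detection, the detected target is monitored alone until its belief returns to that of the pool.

## 3 Analysis of Exogenous Infractions

### 3.1 The Optimal Policy

**Theorem 1.** *For every $N$, all $\rho_L,\rho_H,\lambda x>0$, all priors in $(0,1)^N$, and every policy $y$,*
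$$\mathbb E^{\mathrm{MP}}[D_T]\ \ge\ \mathbb E^{y}[D_T]\qquad\text{for every }T\ge0.$$
*In particular, MP is optimal for every discount rate and for the long-run average criterion.*

*Proof.* See Appendix A. ∎

The difficulty is that a detection at a neglected target can be worth much more than one at the leading target, because it changes the principal's plans. The usual interchange argument does not dispose of this advantage. Reversing the order of two inspections changes the age of the information they leave behind.

The proof instead studies MP when some of its beliefs are too high. Monitoring a target that is in fact safe wastes time. Theorem 1 reduces to showing that the time needed to lower such a mistaken belief is better spent later than now. The main ingredient is that extra time is worth at most $\lambda x$ detections per unit, however many of the pool's beliefs are too high.

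**Corollary 1.** *With identical targets, the Whittle index policy of CKM is exactly optimal for every $N$.*

*Proof.* By CKM's Theorem 1, the single-target cutoff increases continuously with the monitoring cost. Their index is its inverse, so it is the same increasing function of the belief for every target. Their rule for ties keeps the tied indices equal, which here means equal shares. The policy is therefore MP. ∎

### 3.2 Comparison of Regimes

Suppose all priors equal $\pi_0$. Any static policy that uses all capacity then yields $\mathbb E[D_T]=\lambda x\pi_0T$.

**Proposition 1.** *For $N\ge2$ and $T>0$, MP yields strictly more expected detections than SP. As $\lambda x\to\infty$, the ratio of the two tends to $[1-(1-\pi_0)^N]/\pi_0$.*

*Proof.* MP detects at expected rate $\lambda x\,\mathbb E\max_i p_i(t)$. Each belief has mean $\pi_0$, and at each $t>0$ the beliefs differ with positive probability. This gives the first claim.

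A detection requires some target to be in state $H$, which gives the upper bound in the second claim. For the lower bound, divide time into blocks of length $(\lambda x)^{-1/2}$. In each block, share capacity equally until the first detection and then stay with that target. The probability of a state change within a block vanishes. Without one, and if some target is in state $H$, the mean search time is at most $N/(\lambda x)$, a vanishing fraction of the block. This policy attains the bound in the limit, and MP does at least as well by Theorem 1. ∎

## 4 Endogenous Infractions

Now let agents choose $x$ as in Section 4 of CKM. They do not see the data. They offend if the long-run expected monitoring of their target, conditional on state $H$, is below a threshold. They abstain if it is above, and may mix at equality. In a symmetric equilibrium, $x$ is constant and common to all targets.

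**Corollary 2.** *Every symmetric equilibrium under MP is an equilibrium under OP, with the same infraction rate and the same loss.*

*Proof.* By Theorem 1, MP is a best response to every common $x$. The agents' conditions are unchanged. ∎

## 5 Discussion

With one target, the alternative to monitoring produces no information. With identical targets and a fixed capacity, the alternative is to monitor another target of the same kind. Theorem 1 shows that this second choice never calls for exploration. Taken together, the two models place the gain from exploration in the decision of *how much* to monitor.

The theorem does not cover targets with different rates, a cost of using capacity, or several inspectors who must visit distinct targets. Nor does it settle the discrete-time problem with a fixed period and an arbitrary miss probability.

## 6 Conclusion

A principal with a fixed capacity and identical targets needs only to update her beliefs correctly and follow the highest one. Correct updating lets the beliefs about neglected targets drift back toward $\pi_0$, and this supplies all the exploration she needs.

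## Appendix A. Proof of Theorem 1

Rescale time so that $\lambda x=1$. Write $a=\rho_L$, $b=\rho_H$, $\alpha=a+b$ and $\pi=\pi_0$. Fix $T$ and a smooth weight $R$ with $\dot R<0$ on $[0,T)$ and $R=0$ on $[T,\infty)$. Such weights can be chosen to increase to $\mathbf 1_{[0,T)}$, so it suffices to show that MP maximizes $\mathbb E\int R\,dD$.

After the preliminaries in A.1, the proof has three parts.

1. **One target.** We prove an inequality for a single target monitored above a given level (A.2).
2. **Mistaken beliefs.** We use it to bound the value of time when MP's beliefs are too high (A.3), and to show that wasted monitoring is best postponed (A.4).
3. **Verification.** We deduce the Bellman inequality (A.5).

### A.1 Scores and Stopped Problems

The *score* of a belief $p$ at date $t$ is $\pi+(p-\pi)e^{\alpha t}$. Scores rank targets as beliefs do, and an unmonitored target keeps its score. Write $q=q_t(z)$ for the belief with score $z$. Let $\underline z_t$ and $\bar z_t$ be the scores of the beliefs $0$ and $1$.

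Monitoring at intensity $y$ without a detection lowers the score at rate $y/\beta$. Here and below,
$$\beta=\frac{e^{-\alpha t}}{q(1-q)}=\frac1{q(\bar z_t-z)},\qquad j=\frac b{1-q},\qquad \eta=\frac{a(1-q)}q+qj .$$
At a fixed score, $\partial_t\log\beta=-\eta$ and $\partial_t\log(\beta q)=-j$. Also $d\bar z_t/dt=\alpha(\bar z_t-\pi)=j(\bar z_t-z)$.

Fix a level $z$ and a smooth *boundary payoff* $f(t)$ that vanishes after $T$. Given $m$ targets with scores $\zeta_i\ge z$, run MP until the first date $\tau$ at which all scores equal $z$. Set
$$V^f(t,\zeta)=\mathbb E\Big[\int_t^\tau R\,dD+f(\tau)\Big],\qquad \chi=\frac{\beta_\tau(z)}{\beta_t(z)}\le1 .$$

An *excursion* is the case $m=1$, $\zeta=\bar z_t$. For an excursion, write $\mathsf E u=\mathbb E[u(\tau)]$. Let $\sigma=\sigma(t)$ be its length when there is no detection, so that $\tau\ge t+\sigma$ always. Define
$$F=R+V^f(t,\bar z_t),\qquad G=F-f,\qquad w=-\dot f,$$
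$$v=\beta(qG-w),\qquad M=-\dot F+jG,\qquad C=\mathsf E[\chi w].$$
Thus $G$ is the gain from a detection and $w$ is the value of time. The definitions give
$$\frac d{dt}(\beta qG)=\beta q(w-M).\tag{1}$$

For one target with belief $p$, the backward equation is
$$-\partial_tV^f=p(F-V^f)-\partial_\zeta V^f/\beta_t(\zeta).$$
Hence $v$ is the slope of $V^f$ at $\zeta=z$, and $-\partial_tV^f=R$ at $\zeta=\bar z_t$.

More generally, let $\varphi(t,\zeta)$ be the value when $n$ targets share the top score $\zeta$ and the lower scores are fixed. A superscript $\zeta$ denotes a quantity computed for the level $\zeta$ and the boundary payoff $\varphi(\cdot,\zeta)$. The backward equation reads
$$\partial_\zeta\varphi=n\,v^\zeta.\tag{2}$$

**Regularity.** We work on compact sets where the belief at the level considered lies in $[\varepsilon,1-\varepsilon]$, except that a single top target may have belief up to one. For small $\varepsilon$, these sets are forward invariant under MP.

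Conditioning on the first detection gives a linear Volterra equation for $F$, with smooth kernel and with input $f(t+\sigma)$. So (2) is a linear transport equation whose nonlocal term involves only later dates. Solving backward from $T$ shows that the values are smooth on each region with a fixed ordering of scores.

By (2), raising the stopping level with $f$ fixed gives
$$\partial_zV^f=-m\,\mathbb E[v(\tau)].\tag{3}$$
Likewise, raising $\zeta_i$ adds one member to the pool at that level. So $\partial_iV^f$ is the expectation of $v^{\zeta_i}$ at the date the level is reached. This does not depend on how ties are ordered, so $V^f$ is $C^1$. The same statements hold for MP without stopping.

Let $\mathcal A_i$ and $\mathbb E^i$ be the space-time generator and the expectation for MP with detections at target $i$ suppressed. A superscript $i\to\nu$ replaces coordinate $i$ by $\nu$. Put $G_i=R+(V^f)^{i\to\bar z_t}-V^f$.

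**Lemma 1.**

*(i) We have*
$$-\partial_tV^f=\mathbb E\Big[\int_t^\tau(-\dot R)\,dD+w(\tau)\Big]+\alpha\sum_{i=1}^m\Big[(\zeta_i-\pi)\partial_iV^f-(z-\pi)\mathbb E\,v(\tau)\Big].\tag{4}$$
*In particular,*
$$-\dot F\ge-\dot R+\mathsf Ew-\alpha(z-\pi)\mathsf Ev.\tag{5}$$

*(ii) If $v\ge0$ from date $t$ on, then $\partial_iV^f\ge0$ and $G_i\ge R$ from date $t$ on.*

*(iii) If also $z>\pi$, put $\kappa=1-\pi/q$ and $h_i=(z-\pi)p_i/q$. Then $h_i\le\zeta_i-\pi$, and*
$$\mathcal A_i(h_i\,\partial_iV^f)\le-y_ip_i\kappa G_i.\tag{6}$$

*Proof.* (i) Delay the starting date, $R$ and $f$ by $s$, and multiply $z-\pi$ and each $\zeta_i-\pi$ by $e^{\alpha s}$. By time homogeneity the value is unchanged. Differentiating in $s$ and using (3) gives (4). Taking $m=1$ and $\zeta=\bar z_t$ gives (5).

(ii) By (2) and (3), $\partial_\zeta G^\zeta=(n-1)\mathsf E^\zeta v^\zeta-nv^\zeta$. Differentiating (2) therefore gives
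$$\mathcal A_i\,\partial_iV^f=-y_i\big[e^{-\alpha t}G_i-(1-p_i)\partial_iV^f\big]$$
when $i$ is monitored. When it is not, both sides vanish. The value of $\partial_iV^f$ at $\tau$ is $v\ge0$, and $G_i=R+\int_{\zeta_i}^{\bar z_t}\partial_iV^f$. Dynkin's formula and Gronwall's inequality, applied to the largest negative part of $\partial_iV^f$, give the claim.

(iii) The bound on $h_i$ follows from $p_i\ge q$. At fixed scores $p_i/q$ is nonincreasing in time, so $\mathcal A_ih_i\le-y_i(1-p_i)h_i$. Combine this with the last display and $h_ie^{-\alpha t}=\kappa p_i$. ∎

### A.2 An Inequality for One Target

For $m=1$ and $\zeta\in[z,\bar z_t]$, define
$$\widehat M(\zeta)=-\dot F+j\big[F-V^f(t,\zeta)+(\zeta-z)\partial_\zeta V^f(t,\zeta)\big].$$
Note that $\widehat M(z)=M$.

**Lemma 2.** *Let $t<T$. Suppose $0\le w\le R$, $v\ge0$ and $M\ge0$ on $[t,\infty)$. Then at date $t$, $\widehat M(\zeta)\ge C-\dot R$ for every $\zeta\in[z,\bar z_t]$.*

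*Proof.* **Step 1: A first lower bound.** Consider a target with score $z$ at date $t$, monitored alone. Let $P_u$ be the probability of no detection by date $u$, and let $\xi_u$ and $\nu_u$ be its belief and score on that event.

For $s\in[t,t+\sigma]$, let $\zeta(s)$ be the score at date $t$ that reaches $z$ at date $s$ without a detection. Let $\Lambda(s)$ be the tangent to $V^f(t,\cdot)$ at $\zeta(s)$, evaluated at $z$. Then
$$\Lambda(s)=\int_t^sP\xi F\,du+P_s\big[f(s)+(\nu_s-z)v(s)\big].\tag{7}$$
To see this, let the starting score on the right vary. The expression is affine in it. At the starting score $\zeta(s)$ it equals $V^f$, and its derivative in $s$ is $P(qG-w-v/\beta)=0$. So it is the tangent.

Put $d=P(z-\nu)\ge0$. Then $\dot d=P\xi(\bar z-z)$, so $P\xi G=\dot d\,\beta qG$. Integrating by parts and using (1),
$$\Lambda(s)=f(t)-\int_t^s\big[(P+d\beta q)w-d\beta qM\big]du+(d\beta w)(s).$$
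The coefficient $P+d\beta q=P(1-\xi)/(1-q)$ is the probability of no detection given that the current state is $L$. It is at most one. The corresponding probability given $H$ is $P\xi/q\ge e^{-(s-t)}$ at date $s$. Their difference is $d\beta$, so $(d\beta)(s)\le s-t$. It follows that $\Lambda(s)-\Lambda(t+\sigma)\le\sigma R(t)$.

The backward equation at $\bar z_t$ gives
$$\widehat M(\zeta(s))=-\dot R+R+j\big[R+\Lambda(t+\sigma)-\Lambda(s)\big].\tag{8}$$
Hence, at date $t$ and likewise at every later date,
$$\widehat M\ge-\dot R+R(1-\delta),\qquad \delta:=j(\sigma-1).\tag{9}$$

**Step 2: Consequences of a violation.** If $z\le\pi$, the lemma follows from (5) and Lemma 1(ii). So let $z>\pi$, normalize $R(t)=1$, and suppose $\widehat M(\zeta)+\dot R<C$. Since $C\le1$, (9) gives $C>1-\delta$ and $\sigma>1$.

Define the following functions of time:
$$\theta=\frac{q-\pi}{1-\pi},\qquad \ell=\frac\theta{1-\theta},\qquad \gamma=\alpha(z-\pi)\beta=j-\frac aq,\qquad g=\alpha\ell G.$$
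They satisfy
$$j=\alpha(1+\ell),\qquad\dot\ell=-j\ell,\qquad\alpha(z-\pi)v=g-\gamma w,\qquad\dot g=\alpha\ell(w-M).$$
Unless another date is indicated, they are evaluated at $t$.

By (6), $(\zeta(s)-\pi)\,\partial_\zeta V^f(t,\zeta(s))\ge(z-\pi)v(s)$. Choose $s'\in[t,t+\sigma]$ so that $\zeta(s')$ minimizes the slope $\partial_\zeta V^f$. Then the second term of $\widehat M(\zeta)$ is at least
$$j+\alpha(\bar z_t-\pi)\min\partial_\zeta V^f\ \ge\ j+\max\{0,\,g(s')-\gamma\}.$$
By (5), $-\dot F+\dot R\ge\mathsf Ew-\mathsf Eg+\gamma C$. Since $\gamma\le j$ and $C\le 1$, the violation implies
$$\mathsf Eg>j\qquad\text{and}\qquad \mathsf Eg-g(s')>\mathsf E[(1-\chi)w]+jC.$$

Now $\eta\ge qj\ge\theta j=-\partial_t\log j$, and $\tau\ge t+\sigma$. Thus
$$1/\chi\ge j/j(t+\sigma)=1+j\theta\tilde\sigma,\qquad\tilde\sigma:=(1-e^{-\alpha\sigma})/\alpha.$$
Consequently
$$\mathsf Eg-g(s')>jC(1+\theta\tilde\sigma).\tag{10}$$

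**Step 3: The growth of $g$.** Let $s^*$ maximize $g$ on $[s',\infty)$. Step 2 shows that $g(s^*)>\max\{j,g(s')\}$. So $s^*$ is interior and $w=M$ there.

At date $s^*$, (5) gives $M\ge jG-\mathsf Eg\ge jG-g=\alpha G$. Hence $g(s^*)\le\ell(s^*)w(s^*)\le\ell(s^*)$. We conclude that $\ell\ge\ell(s^*)>j$, and in particular $\theta>\alpha$.

At the end of an excursion without detections, the monitored belief equals $q$ and has drift $\dot q-q(1-q)$. Implicit differentiation gives $\dot\sigma(u)=\gamma(u+\sigma(u))\le j(u)$. Thus $\sigma(u)\le\sigma+\log(\ell/\ell(u))$.

By (9), $w-M\le\delta^+$ at all dates after $t$. Changing variables from $u$ to $\ell'=\ell(u)$,
$$g(s^*)-g(s')\le\alpha\int_j^\ell\Big(\sigma-1+\log\frac\ell{\ell'}\Big)d\ell'\le\alpha\sigma(\ell-j)=j\sigma(\theta-\alpha).\tag{11}$$

**Step 4: The contradiction.** Combine (10) and (11). Using $C>1-\delta$, $0\le\sigma-\tilde\sigma\le\alpha\sigma^2/2$ and $\alpha=j(1-\theta)$,
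$$\sigma(\theta-\alpha)>(1-\delta)(1+\theta\sigma)-\frac{\theta\alpha\sigma^2}2=\sigma(\theta-\alpha)+1+j-\theta j\sigma^2\,\frac{3-\theta}2 .$$
Therefore
$$\frac{1+j}{\theta j}<\sigma^2\,\frac{3-\theta}2.\tag{12}$$
The left side equals $(1-\theta+\alpha)/(\alpha\theta)$, which exceeds $\theta^{-2}$ because $\alpha<\theta$. So (12) forces $\theta\sigma>\sqrt{2/3}>0.8$.

Next let $p$ be the belief during an excursion without detections. The ratio $\psi=(1-p)/(p-\pi)$ starts at zero and satisfies $\dot\psi\ge\alpha+(1+\alpha)\psi$. After time $\sigma$ it equals $e^{\alpha\sigma}/\theta-1$. Hence
$$\frac{1+\alpha}\theta\ge\alpha e^\sigma+e^{-\alpha\sigma}\ge1+\alpha(e^\sigma-\sigma).$$
This says that the left side of (12) is at least $e^\sigma-\sigma$.

Together with $\theta\sigma>0.8$, (12) now gives $e^\sigma<1.5\sigma^2+0.6\sigma$. This is false for every $\sigma>0$: the convex function $e^\sigma/\sigma-1.5\sigma$ has minimum $0.66\ldots$, attained near $\sigma=1.8$. ∎

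### A.3 The Myopic Policy under Mistaken Beliefs

Suppose MP assigns the common top score $z$ to a pool of $n$ targets whose true scores are $\nu_1,\dots,\nu_n$. The remaining targets have fixed, correct scores no greater than $z$. Let $f(t,z,\nu)$ be the true expected payoff. It is symmetric in $\nu$ and affine in each $\nu_i$.

Call $\nu$ *admissible* at date $t$ if every $\nu_i\in[\underline z_t,z]$. It then remains admissible at later dates. Call target $i$ *correct* if $\nu_i=z$. A detection makes a target's score correct.

Write $\xi_i=q_t(\nu_i)$. Let $F_i$ and $M_i$ be $F$ and $M$ for the level $z$ and the boundary payoff $f^{i\to z}$. With derivatives taken before substitutions, define
$$w=-\partial_tf,\qquad U=-\frac{\partial_zf}{n\beta},\qquad B_i=\partial_{\nu_i}f,$$
$$Y_i=F_i-f^{i\to\bar z_t},\qquad X_i=\xi_iY_i-w.$$
Here $Y_i$ is the gain from a detection when target $i$ is in state $H$, and $X_i$ is its expected detection gain net of the value of time. The backward equation is
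$$w=U+\frac1n\sum_i\xi_iY_i,\qquad\text{that is,}\qquad\sum_iX_i=-nU.\tag{13}$$
The regularity argument of A.1 applies to this system as well. If $i$ is correct, then for the boundary payoff $f(\cdot,z,\nu)$,
$$G=Y_i+(\bar z_t-z)B_i,\qquad v=B_i+\beta X_i.\tag{14}$$

**Proposition 2.** *For every admissible $\nu$,*
$$U\ge0,\qquad Y_i\ge R,\qquad B_i\ge0,\qquad0\le w\le R.$$
*If target $i$ is correct, then also $X_i\ge0$, $v\ge0$ and $M\ge C$.*

*Proof.* **Step 1: Evolution equations.** For $u$ affine in each $\nu_i$, put
$$\mathcal Lu=-\partial_tu+\frac{\partial_zu}{n\beta}+\frac1n\sum_i\xi_iu^{i\to\bar z_t}+\eta u .$$
Along the path without detections, $\dot z=-1/(n\beta)$ and $\dot\nu_i=-\xi_i(\bar z_t-\nu_i)/n$. On this path
$$\mathcal Lu=-\frac{du}{dt}+\Big(\eta+\frac1n\sum_i\xi_i\Big)u.$$
The path preserves admissibility and correctness.

Let $S_i=\mathsf E[\chi(U+X_i/n)^{i\to z}]$. From (3), (14) and the definitions,
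$$\frac{\partial_zY_i}{n\beta}=U^{i\to\bar z_t}-S_i,\qquad-\partial_tY_i=M_i-jY_i-w^{i\to\bar z_t},\qquad\frac{\partial_zw}{n\beta}=\partial_tU-\eta U.$$
Substitute these into $\mathcal L$ and use (13). The cross terms cancel because $Y_i^{l\to\bar z_t}=Y_l^{i\to\bar z_t}$ by symmetry. Since $\eta-j+\alpha=a/q$, we obtain
$$\mathcal LU=\frac1n\sum_i\xi_iS_i,\tag{15}$$
$$\mathcal L(\xi_iY_i)=\xi_i(M_i-S_i)-a(1-\xi_i/q)Y_i,\tag{16}$$
$$\mathcal Lw=\frac1n\sum_i\big[\xi_iM_i-a(1-\xi_i/q)Y_i\big].\tag{17}$$
Differentiating (13) in $\nu_i$ gives
$$\mathcal LB_i=\Big(\eta+\frac{\xi_i}n\Big)B_i+\frac1n\Big[e^{-\alpha t}Y_i+\sum_{l\ne i}\xi_l\,\mathsf EB_i^{l\to z}\Big].\tag{18}$$

When a lower target joins the pool, $w$, $Y_i$, $X_i$ and $B_i$ are unchanged. By (13), $nU$ just before equals $(n+1)U+X_{n+1}$ just after, and the new member $n+1$ is correct.

The right sides of (16) and (17) are affine in each $\nu_l$. It is therefore enough to bound them at *vertices*, where $n_1$ targets are correct and $n_0=n-n_1$ have score $\underline z_t$. Use the subscript $0$ for a target of the second kind. At a vertex, for a correct $i$, (13), (16) and (17) give
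$$\mathcal LX_i=\frac{n_0}n\Big[q\big(M-C+\mathsf E[\chi\xi_0Y_0]\big)+aY_0\Big]+\frac{n_1-1}n\,q\,\mathsf E[\chi X_i].\tag{19}$$

In Steps 2 and 3, assume that $M\ge C$ from some date $t_0$ on, in every admissible configuration with a correct pool member. All dates in those steps are at least $t_0$.

**Step 2: Positivity.** Monitor target $i$ alone from date $t$, starting from any true score. Let $P$, $\xi$ and $\nu_u$ describe its path without detections. Differentiation in $s$ shows that
$$\int_t^sP\xi F_i\,du+P_s\,f^{i\to\nu_s}(s)=f^{i\to\nu_t}(t)+\int_t^sP\,X_i^{i\to\nu_u}\,du.\tag{20}$$
Starting from $\bar z_t$ and taking $s=t+\sigma$ gives
$$Y_i=R+\int_t^{t+\sigma}P\,X_i^{i\to\nu_u}\,du,\qquad\nu_u\ge z.$$
The function $X_i$ is affine in $\nu_i$ and equals $-w$ at $\underline z_u$. So the integrand is a nonnegative combination, with bounded coefficients, of $X_i^{i\to z}$ and $w^{i\to\underline z_u}$.

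Let $e(t)$ be the largest negative part of $U$, or of $X_i$ for a correct $i$, over all configurations and dates from $t$ on. The last display, (13) and Gronwall's inequality bound $(R-Y_i)^+$ and the negative part of $w$ by a constant times $e(t)$. By (15) and (19), $\mathcal LU$ and $\mathcal LX_i$ are then at least $-\text{const}\cdot e(t)$.

Integrate along the path without detections, on which at most $N-1$ targets join. This gives $e(t)\le\text{const}\int_t^Te(s)\,ds$, so $e=0$. Thus $U\ge0$, $w\ge0$, $Y_i\ge R$, and $X_i\ge0$ for correct $i$. Then $B_i\ge0$ by (18), and $v\ge0$ by (14).

**Step 3: The bound $w\le R$.** By symmetry, $X_i-X_l=(\xi_i-\xi_l)Y_i^{l\to\underline z_t}$. Since $\sum_iX_i\le0$, a pool member with the lowest true score has $X_i\le0$.

Fix a vertex at date $t$ with a correct target $i$. Let $\bar w$ be the supremum of $R(t)$ and of $w$ over all configurations from $t$ on. At later dates, (13) gives $X_i\le(n_0/n_1)\bar w$. If instead $\nu_i\le\underline z_t$, target $i$ has the lowest true score. Interpolating, for every admissible $\nu'$,
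$$X_i^{i\to\nu'}\le\frac{n_0}{n_1}\,\bar w\,\frac{(\nu'-\underline z_t)^+}{z-\underline z_t}.$$

Now start the path in (20) from $z$. It satisfies
$$\frac d{du}\big[P(\nu_u-\underline z_t)\big]=-P\xi(\bar z_u-\underline z_t)\le-P(\nu_u-\underline z_t).$$
Hence $\int_t^{t+\sigma}PX_i^{i\to\nu_u}\,du\le(n_0/n_1)\bar w$.

Since $\nu_u\le z$ and $v\ge B_i$, (7) and (20) give $\Lambda(t+\sigma)-\Lambda(t)\le(n_0/n_1)\bar w$. By (8),
$$M\le R-\dot R+\frac n{n_1}\,j\bar w.$$
Insert this in (17) and use $qj\le\eta$ and $\dot R\le0$. The result is
$$\mathcal L(w-R)\le qj\,(\bar w-R).$$
This also holds when $n_1=0$, since then $\mathcal Lw\le0$. It therefore holds at every admissible $\nu$. As $R$ is nonincreasing, $\bar w-R(t)$ is at most the largest value of $(w-R)^+$ from $t$ on. Gronwall's inequality gives $w\le R$.

**Step 4: Removing the assumption.** If $T-t<\min\{1,\sigma\}$, then $C=0$, $\Lambda(t+\sigma)\ge0$ and $\Lambda(t)=f\le R$. So $M\ge C$ by (8). On our compact sets this covers an interval of dates ending at $T$.

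Let $t_0<T$ be the earliest date from which the assumption holds. By Steps 2 and 3, Lemma 2 applies at $t_0$. It gives $M-C\ge-\dot R(t_0)>0$ in every configuration with a correct pool member. If $t_0>0$, continuity and compactness extend the assumption to earlier dates. Hence $t_0=0$. ∎

### A.4 Postponing Wasted Monitoring

Fix a date $t<T$. Relabel one target as $0$, let its score be $z$, and suppose $m\ge1$ targets have higher scores. Let $f$ be the payoff of A.3 for the pool formed at level $z$ by target $0$ and those $m$ targets. Give target $0$ the true score $\underline z_t$, and let the others be correct.

In the stopped problem for the $m$ higher targets, define at dates $s\ge t$
$$W=-\partial_sV^f,\qquad K=\mathbb E[\chi w(\tau)].$$
Lowering the score assigned to target $0$ by one unit takes time worth $\beta W$ now, or $\beta K$ at date $\tau$.

**Proposition 3.** *At date $t$, $W\ge K$.*

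*Proof.* By Proposition 2, $f$ satisfies the hypotheses of Lemmas 1(ii) and 2.

Let $\zeta$ and $p$ be the top score and belief. Along the path without detections, (1) and (2) give the first equation below. The second is the backward equation for $K$:
$$-\dot W=p(M^\zeta-W)-\eta^\zeta W,\qquad-\dot K=p\big(\mathsf E^\zeta[\chi K]-K\big)-\eta K.$$
Here $\chi$ and $\eta$ still refer to level $z$. Since $K\ge0$ and $p\ge q$,
$$-\frac d{ds}(W-K)+\Big[p+\frac{a(1-p)}p+qj\Big](W-K)\ \ge\ p\Big\{M^\zeta-(j^\zeta-j)\frac Wp-\mathsf E^\zeta[\chi K]\Big\}.\tag{21}$$
At the end of the path, $W=K=w$.

**Case 1: $m=1$.** The backward equation gives $W/p=G^\zeta-(\bar z-\zeta)\partial_\zeta V^f$. Also $(j^\zeta-j)(\bar z-\zeta)=j(\zeta-z)$. So the braces in (21) equal $\widehat M(\zeta)-C$, which is nonnegative by Lemma 2.

**Case 2: $z\le\pi$.** First suppose all scores are at most $\pi$. Lemma 1(ii) gives $v^\zeta\ge0$, that is, $W\le pG^\zeta$. By (5), $M^\zeta\ge\mathsf E^\zeta W+j^\zeta G^\zeta$. The braces are thus at least $\mathsf E^\zeta[W-K]$, and Gronwall's inequality gives $W\ge K$.

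In general, stop at the first date $\tau'$ at which all scores are at most $\pi$, and apply (4) with level $\pi$. This gives $W\ge\mathbb E\,W(\tau')\ge\mathbb E\,K(\tau')\ge K$.

**Case 3: $z>\pi$ and $m\ge2$.** Let $X$ and $B$ be the common values of $X_i$ and $B_i$ for the correct targets. Put $u=(z-\pi)\mathbb E[B(\tau)]$, so that $\mathcal A_iu=-y_ip_i(u^{i\to\bar z}-u)$.

For a fixed date $s$, the boundary payoff $f-(z-\pi)B/\kappa_s$ equals $f^{i\to\underline z_s}$. It still has a correct pool member because $m\ge2$. Proposition 2 and Lemma 1(ii), applied to this payoff, give at date $s$
$$G_i-(u^{i\to\bar z}-u)/\kappa\ge R.$$
By (6), $\mathcal A_i(h_i\partial_iV^f-u)\le-y_ip_i\kappa R$. By (14), $h_i\partial_iV^f-u$ equals $(z-\pi)\beta X$ at $\tau$.

Recall that $\gamma=\alpha(z-\pi)\beta$, so $\alpha\kappa=\gamma(1-q)$. Dynkin's formula and (4) yield
$$W-K\ge\mathbb E[(1-\chi)w]+\sum_{i=1}^m(\mathbb E^i-\mathbb E)[\gamma X]+\sum_{i=1}^m\mathbb E^i\!\int_t^\tau y_ip_i\,\gamma(1-q)R\,ds,\tag{22}$$
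where the first two terms are evaluated at $\tau$.

Let $s_1$ be the value of $\tau$ on the path without detections, and let $P_1$ be the probability of that path. A subscript $1$ now denotes evaluation at $s_1$. Detections only postpone the descent of the pool, so $\tau\ge s_1$ on every path. Put
$$I=\int_t^{s_1}q\,ds,\qquad\hat\kappa_s=\frac{\kappa_s}{\kappa_t}=\frac{z-\underline z_t}{z-\underline z_s}=\exp\Big(-\int_t^s\frac aq\Big).$$

The functions $q$, $\gamma$, $\hat\kappa$ and $R$ are nonincreasing. Since $\partial_s(1/\gamma)=\eta/\gamma\ge q$, we have $1-\chi_1\ge\gamma_1I$. Proposition 2 gives
$$w+X\ge qR,\qquad0\le mX\le-X_0\le\min\{w,\hat\kappa R\}.$$
For the last bound, note that $-X_0$ is affine in $\nu_0$, at most $R$ at $\underline z_s$, and at most zero at $z$.

We bound (22) in three parts.

* The path without detections has probability $P_1\exp(\int y_ip_i)$ under $\mathbb E^i$, and $\sum_i\int y_ip_i\ge I$. It contributes at least $P_1\gamma_1Iq_1R_1$ to the first two terms.
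* On the other paths, discard the $\mathbb E^i$ terms and use $(1-\chi)w-m\gamma X\ge-(\gamma-1+\chi)^+\hat\kappa R$. These paths contribute at least $-(1-P_1)\gamma_1(1-I)^+\hat\kappa_1R_1$.
* Up to the first detection, the last term contributes at least $(1-P_1)\gamma_1(1-q_1)R_1$.

Adding these,
$$W-K\ge\gamma_1R_1\big[P_1Iq_1-(1-P_1)\hat\kappa_1(q_1-I)^+\big].\tag{23}$$
With $\Delta=s_1-t$, we have $(q_1-I)^+\le q_1(1-\Delta)^+\le q_1e^{-\Delta}$.

Finally, along the path without detections, let $P$ be the probability of no detection so far and $y\le1$ the intensity at each top target. Then
$$\frac d{ds}\log\frac{Pp}q=-p-y(1-p)+\frac ap-\frac aq\ge-1-\frac aq.$$
At $s_1$ we have $p=q$. Hence $Pp\le qP_1e^\Delta/\hat\kappa_1$ throughout, and
$$1-P_1=\int_t^{s_1}Pp\,ds\le P_1e^\Delta I/\hat\kappa_1.$$
The bracket in (23) is therefore nonnegative. ∎

### A.5 Verification

Let $V$ be the payoff of MP as a function of the date and all $N$ scores. The marginal return to monitoring target $i$ is
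$$\Phi_i=p_i\big[R+V^{i\to\bar z_t}-V-(\bar z_t-z_i)\partial_iV\big].$$
For a target with the highest score, (2) and Proposition 2 give $\Phi_i=-\partial_tV\ge0$. We show that $\Phi_i\le-\partial_tV$ for every other target.

Call such a target $0$, and vary its score $z$ with the other scores fixed. Let $\widetilde V(t,z,\nu)$ be the payoff when MP assigns it the score $z$ and its true score is $\nu$. Suppose $z$ differs from all other scores, and $m$ of them are higher. By (3), (13) and (14),
$$\partial_z\widetilde V=\mathbb E\big[-(m+1)\beta U+m(B-v)\big]=\mathbb E[\beta X_0],$$
with the terms evaluated at $\tau$.

If $\nu=z$, all the $X_i$ are nonnegative and their sum is nonpositive, so they vanish. Since $\widetilde V$ is affine in $\nu$, this has two consequences:
$$\widetilde V(t,z,\nu)=V+(\nu-z)\partial_0V,\qquad\partial_z\widetilde V(t,z,\bar z_t)=-\frac{1-q}q\,\partial_z\widetilde V(t,z,\underline z_t).$$

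The first shows that $\Phi_0/q=R+V^{0\to\bar z_t}-\widetilde V(t,z,\bar z_t)$. It also gives $W=-\partial_tV+(z-\underline z_t)\partial_t\partial_0V$. Using the second and $-X_0\le w$,
$$\frac\partial{\partial z}\,\frac{-\partial_tV-\Phi_0}q\ \le\ -\frac{1-q}q\,\beta\,(W-K)\ \le\ 0$$
by Proposition 3. The ratio on the left is continuous in $z$ and vanishes when $z$ reaches the highest of the other scores. It is therefore nonnegative at every lower $z$.

Thus $\partial_tV+\sum_iy_i\Phi_i\le0$ for every feasible $y$. Under any policy, this expression is the drift of $\int_0^tR\,dD+V$. The function $V$ is bounded, the detection rate is at most one, and beliefs are interior between detections. The process is therefore a supermartingale. Since $V=0$ at date $T$, no policy earns more than the initial value of $V$, which is the payoff of MP. This proves Theorem 1. ∎
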